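\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}

\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Hs}{\mathcal{H}_{s}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Oh}{\mathcal{O}}

\title{Convergence and Divergence of the Cusp Expansion for\\
Highest Waves of the Fractional KdV Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We find the complete expansion at the crest of the highest cusped
  waves of the fractional KdV equations
  \(f_t + ff_x + |D|^{\alpha}f_x = 0\), \(\alpha \in (-1,0)\), and with
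  it the optimal remainder in their leading order asymptotics. The
  expansion converges to the wave for all \(\alpha\) outside a set of
  Hausdorff dimension zero, but it diverges for a dense \(G_\delta\)
  set of \(\alpha\). Logarithms occur for a countably infinite set of
  \(\alpha\).
\end{abstract}

\section{Introduction}
We study the singularity at the crest of highest traveling waves of the
fractional Korteweg--de Vries (KdV) equations
\begin{equation}
  \label{eq:fkdv}
  f_t + ff_x + |D|^{\alpha}f_x = 0,\qquad -1 < \alpha < 0,
\end{equation}
where \(|D|^{\alpha}\) has the symbol \(|\xi|^{\alpha}\). The opposite
sign of the dispersive term is obtained by replacing \(f(x,t)\) with
\(-f(x,-t)\). A wave \(f = \varphi(x - ct)\) is called highest if its
maximum equals its speed \(c\). Throughout we write
\(s = -\alpha \in (0,1)\).

The model for such waves is the Stokes wave of greatest height, whose
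crest is a corner of \(120^{\circ}\)~\cite{AFT}. Grant~\cite{Grant}
observed that the first correction to the corner has an exponent given
by a transcendental equation. Amick and Fraenkel~\cite{AF} used the
Mellin transform to obtain an asymptotic expansion to all orders, under
a number theoretic assumption which excludes logarithms.
McLeod~\cite{McLeod} proved that its first coefficient is non-zero.

For the Whitham equation a highest cusped wave was constructed by
Ehrnstr\"om and Wahl\'en~\cite{EW}. The leading term at the cusp was
determined by Enciso, G\'omez-Serrano and Vergara~\cite{EGV} with
computer assistance, and analytically by Ehrnstr\"om, M\ae hlen and
Varholm~\cite{EMV}. Lien~\cite{Lien} recently found the leading term of
every derivative for Whitham-type equations of order \(-s\) with
\(0.35 \leq s < 1\). For~\eqref{eq:fkdv}, Hildrum and Xue~\cite{HX}
constructed periodic waves with \(c - \varphi\) comparable to \(|x|^s\).
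Dahne~\cite{Dahne} then constructed, for every \(\alpha \in (-1,0)\), an
even \(2\pi\)-periodic wave with
\begin{equation}
  \label{eq:dahne}
  \varphi(x) = c - \nu|x|^{s} + \Oh(|x|^{p}),\qquad
  \nu = \frac{\Gamma(1+s)}{\Gamma(1+2s)\cos(\pi s/2)},
\end{equation}
for some \(p \in (s,1]\), and pointed out that this remainder is in
general not sharp.

We replace the remainder by a complete expansion and ask whether the
expansion converges. The answer depends on the arithmetic of \(\alpha\).
To state it, let
\begin{equation*}
  g(q) = \Gamma(1+q)\sin\frac{\pi q}{2},\qquad
  M(p) = \frac{g(s+p)}{g(2s+p)},
\end{equation*}
so that \(\nu = 2M(0)\). Let \(p_1 < p_2 < \cdots\) be the positive
solutions of \(M(p) = \nu\). The first of them is the number
\(p_\alpha\) used for the approximate solution in~\cite{Dahne},
following~\cite{EGV}. Let \(\Pi = \{p_1,p_2,\dots\}\), and let
\(\Lambda\) be the set of non-empty finite sums of elements of \(\Pi\),
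with repetitions allowed.

\begin{theorem}
  \label{thm:main}
  Let \(\alpha \in (-1,0)\) and let \(\varphi\) be the
  \(2\pi\)-periodic highest wave of~\cite{Dahne}. There are polynomials
  \(P_\lambda\) such that, to all orders as \(x \to 0\),
  \begin{equation}
    \label{eq:expansion}
    \varphi(x) \sim c - \nu|x|^{s}
    - \sum_{\lambda \in \Lambda} P_\lambda(\log|x|)\,|x|^{s+\lambda}.
  \end{equation}
  Moreover:
  \begin{enumerate}
  \item[(i)] For every \(\alpha\) we have \(1 < s + p_1 < 2 - s\) and
    \begin{equation*}
      \varphi(x) = c - \nu|x|^{s} + \beta|x|^{s+p_1} + \Oh(|x|^{s+2p_1}),
      \qquad
      \beta = \frac{1}{2M'(p_1)}\int_0^\infty
      \frac{(c - \varphi(y) - \nu y^s)^2}{y^{1+2s+p_1}}\,dy > 0.
    \end{equation*}
    In particular~\eqref{eq:dahne} holds if and only if
    \(p \leq s + p_1\).
  \item[(ii)] The set of \(\alpha\) for which some \(P_\lambda\) is
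    non-constant is countably infinite.
  \item[(iii)] For all \(\alpha\) outside a set of Hausdorff dimension
    zero, the \(P_\lambda\) are constants and the right-hand side
    of~\eqref{eq:expansion} converges absolutely to \(\varphi(x)\) in a
    neighborhood of \(x = 0\).
  \item[(iv)] For all \(\alpha\) in a dense \(G_\delta\) subset of
    \((-1,0)\), the \(P_\lambda\) are constants \(a_\lambda\) with
    \(\limsup_{\lambda \to \infty}|a_\lambda|^{1/\lambda} = \infty\).
    The series then diverges for every \(x \neq 0\).
  \end{enumerate}
\end{theorem}

\begin{remark}
  The expansion and parts (i) and (iii) are proved for every bounded,
  even, continuous wave with \(c - \varphi(x) \sim \nu|x|^s\), periodic
  or not. The exceptional set in (iii) does not depend on the wave.
  Part (iv) also uses the contraction estimate of~\cite{Dahne},
  recalled in Lemma~\ref{lemma:input}. We need no further computer
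  assistance.
\end{remark}

\begin{remark}
  The convergence in (iii) follows from the explicit Diophantine
  condition~\eqref{eq:D}. We do not have a condition that is both
  necessary and sufficient, and we cannot decide convergence for a
  prescribed value such as \(\alpha = -1/2\).
\end{remark}

In the variable \(t = \log x\) the problem becomes a convolution
equation, and the coefficient of \(x^{s+\lambda}\) is computed by
dividing by \(M(\lambda) - \nu\). This divisor is small when \(\lambda\)
is close to \(\Pi\). Parts (iii) and (iv) are therefore analogues of the
theorems of Siegel~\cite{Siegel} and Cremer~\cite{Cremer} on the
linearization of holomorphic maps. We borrow the counting argument of
Siegel and Brjuno~\cite{Brjuno} for (iii), and the category argument
behind Cremer's theorem for (iv).

The main difficulty is in (iv), where one has to show that the
numerators do not vanish together with the divisors. The numerators
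involve the coefficients \(b_k\) of \(|x|^{s+p_k}\), which depend on the
whole wave. We show that the \(b_k\) are meromorphic functions of
\(\alpha\) on all of \((-1,0)\). Resonances near \(\alpha = -1\) prevent
infinitely many of them from vanishing identically. In any given
interval, each of these with \(k\) large then produces resonances at
which all terms of the numerator have the same sign.

Section~\ref{sec:reduction} derives the convolution equation and
Section~\ref{sec:exponents} studies its symbol. The expansion is
constructed in Section~\ref{sec:construction} and its convergence is
treated in Section~\ref{sec:divisors}. Sections~\ref{sec:dependence}
and~\ref{sec:resonances} prepare the divergence result, and
Section~\ref{sec:proof} collects the pieces.

\section{Reduction to a convolution equation}
\label{sec:reduction}
For \(u = c - \varphi\) with \(u(0) = 0\), the traveling wave equation
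integrates to
\begin{equation}
  \label{eq:main}
  \tfrac12u^2 = \Hs u,\qquad \Hs u = |D|^{-s}u - (|D|^{-s}u)(0).
\end{equation}
On even functions, and for \(x > 0\),
\begin{equation}
  \label{eq:line}
  \Hs u(x) = \frac{1}{2\Gamma(s)\cos(\pi s/2)}\int_0^\infty
  \left(|x-y|^{s-1} + (x+y)^{s-1} - 2y^{s-1}\right)u(y)\,dy.
\end{equation}
Indeed, this kernel is integrable in \(y\), annihilates constants, and
sends \(\cos\xi y\) to \(\xi^{-s}(\cos\xi x - 1)\) for \(\xi > 0\). By a
\emph{cusped solution} we mean a real, bounded, even, continuous
solution of~\eqref{eq:main} with \(u(x)/|x|^s \to \nu\) as \(x \to 0\).

For \(0 < q < 2\) we have
\(y^q = \frac{2}{\pi}g(q)\int_0^\infty(1 - \cos\xi y)\xi^{-1-q}\,d\xi\).
Fubini's theorem for \(q < 2 - s\), followed by analytic continuation,
gives
\begin{equation}
  \label{eq:powers}
  \Hs[x^{s+p}] = M(p)x^{2s+p},\qquad -2s < \real p < 2 - 2s.
\end{equation}
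Let \(u\) be a cusped solution, let \(\rho > 0\), and put
\begin{equation*}
  v(t) = x^{-s}u(x) - \nu,\qquad x = \rho e^{t}.
\end{equation*}
Then \(v\) is bounded on \(\mathbb{R}\) and tends to zero at
\(-\infty\). In the variable \(t\) the operator
\(\mathcal{K} = x^{-2s}\Hs x^{s}\) is convolution with an integrable
function, and \(\mathcal{K}e^{pt} = M(p)e^{pt}\). Since
\(\mathcal{K}\nu = \nu^2/2\), equation~\eqref{eq:main} becomes
\begin{equation}
  \label{eq:convolution}
  (\mathcal{K} - \nu)v = \tfrac12v^2.
\end{equation}

We also record what we need from~\cite{Dahne}. For even
\(2\pi\)-periodic \(u\),
\begin{equation*}
  \Hs u(x) = \int_0^\pi K_s(x,y)u(y)\,dy,\qquad
  K_s(x,y) = \frac{1}{\pi}\left(C_s(x-y) + C_s(x+y) - 2C_s(y)\right),
\end{equation*}
where \(C_s(x) = \sum_{n \geq 1}n^{-s}\cos nx\) is the Clausen function.

\begin{definition}
  A \emph{weight} is a function \(w(x) = x^p\) or
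  \(w(x) = x^p\log(2e + 1/x)\) with \(s < p \leq 1\). A
  \(2\pi\)-periodic cusped solution \(u\) is \emph{contractive} if it
  is positive on \((0,\pi]\) and there are a weight \(w\) and a number
  \(D < 1\) with
  \begin{equation}
    \label{eq:contractive}
    \int_0^\pi|K_s(x,y)|w(y)\,dy \leq Du(x)w(x),\qquad 0 < x \leq \pi.
  \end{equation}
\end{definition}

\begin{lemma}
  \label{lemma:input}
  For every \(s \in (0,1)\) the solution constructed in~\cite{Dahne} is
  contractive.
\end{lemma}
\begin{proof}
  By~\cite[Proposition 2.2 and Sections 5 and 11--13]{Dahne} this
  solution satisfies~\eqref{eq:dahne}, and there are a weight \(w\), a
  continuous function \(u_\alpha \sim \nu|x|^s\) and constants
  \(D_\alpha, n_\alpha, \epsilon_\alpha\) such that, on \((0,\pi]\),
  \begin{equation*}
    |u - u_\alpha| \leq \epsilon_\alpha w,\quad
    w \leq 2n_\alpha|u_\alpha|,\quad
    \int_0^\pi|K_s(\cdot,y)|w(y)\,dy \leq D_\alpha|u_\alpha|w,\quad
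    2n_\alpha\epsilon_\alpha < 1 - D_\alpha.
  \end{equation*}
  Thus \(u_\alpha\) has no zero in \((0,\pi]\) and
  \(u \geq (1 - 2n_\alpha\epsilon_\alpha)u_\alpha > 0\). The function
  \(u = (2\Hs u)^{1/2}\) is continuous, and~\eqref{eq:contractive} holds
  with \(D = D_\alpha/(1 - 2n_\alpha\epsilon_\alpha) < 1\).
\end{proof}

\section{The exponents}
\label{sec:exponents}
In this section we invert \(\mathcal{K} - \nu\) and study the exponents
as functions of \(s\). We use the notation
\begin{equation*}
  R(p) = \frac{1}{M(p) - \nu},\qquad
  r_k = \frac{1}{M'(p_k)},\qquad
  \epsilon_k = 2k - 2s - p_k.
\end{equation*}

\begin{lemma}
  \label{lemma:symbol}
  On each interval \((2k-2-2s, 2k-2s)\), \(k \geq 1\), the function
  \(M\) increases from \(-\infty\) to \(\infty\) with positive
  derivative. We have
  \begin{equation}
    \label{eq:location}
    1 - s > \epsilon_1 > \epsilon_2 > \cdots > 0.
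  \end{equation}
  Moreover \(\sum r_k/p_k < \infty\), and there is a finite real measure
  \(\mu\) on \([0,\infty)\) with
  \begin{equation}
    \label{eq:fractions}
    R(p) = \int e^{-p\tau}\,d\mu(\tau)
    + \sum_{k \geq 1}\frac{r_k}{p - p_k},\qquad \real p \geq 0.
  \end{equation}
\end{lemma}
\begin{proof}
  Let \(\sigma = (1+3s)/2\), \(z = p + \sigma\),
  \(A_j = 2j + (1-s)/2\) and \(B_j = 2j + (1+s)/2\). The duplication,
  reflection and product formulas for \(\Gamma\) give
  \begin{equation*}
    M(p) = 2^{-s}
    \frac{\Gamma(\frac{A_0+z}{2})\Gamma(\frac{A_0-z}{2})}
    {\Gamma(\frac{B_0+z}{2})\Gamma(\frac{B_0-z}{2})}
    = \mathfrak{m}(z^2),\qquad
    \mathfrak{m}(X) = \mathfrak{m}(0)\prod_{j \geq 0}
    \frac{1 - X/B_j^2}{1 - X/A_j^2},
  \end{equation*}
  with \(\mathfrak{m}(0) > 0\). For \(\imag X > 0\), the argument of the
  \(j\)th factor is the angle subtended at \(X\) by \([A_j^2,B_j^2]\).
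  These intervals are disjoint, so \(\mathfrak{m}\) maps the upper
  half-plane into itself. Hence \(\mathfrak{m}\) is real only on the
  real axis, where \(\mathfrak{m}' > 0\) away from the poles. This
  proves the first assertion. By Stirling's formula
  \(\mathfrak{m}(X) \to 0\) as \(X \to -\infty\). The solutions of
  \(\mathfrak{m}(X) = \nu\) are therefore one number \(X_0 < A_0^2\)
  and the numbers \(X_k = (p_k+\sigma)^2 \in (A_{k-1}^2,A_k^2)\).

  The function \(1/(\nu - \mathfrak{m})\) also preserves the upper
  half-plane, and it tends to \(1/\nu\) at \(-\infty\). Its Herglotz
  representation thus gives
  \begin{equation*}
    R(p) = -\frac{1}{\nu} + \sum_{k \geq 0}\frac{m_k}{z^2 - X_k},\qquad
    m_k > 0,\qquad \sum_{k \geq 0}\frac{m_k}{1 + |X_k|} < \infty.
  \end{equation*}
  For \(k \geq 1\) we have \(m_k = 2(p_k+\sigma)r_k\), and the \(k\)th
  term is \(r_k/(p-p_k) - r_k/(p+p_k+2\sigma)\). This
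  yields~\eqref{eq:fractions} with
  \begin{equation}
    \label{eq:mu}
    d\mu = -\frac{1}{\nu}\delta_0
    + \left(m_0e^{-\sigma\tau}\frac{\sinh(\sqrt{X_0}\,\tau)}{\sqrt{X_0}}
      - \sum_{k \geq 1}r_ke^{-(p_k+2\sigma)\tau}\right)d\tau,
  \end{equation}
  which is finite since \(X_0 < A_0^2 < \sigma^2\).

  The function
  \(\Gamma(1+2s)/\Gamma(1+s)^2
  = \frac{2}{\pi}\int_0^{\pi/2}(2\cos\theta)^{2s}\,d\theta\)
  is strictly convex and equals \(1+s\) at \(s = 0,1\). It is thus less
  than \(1+s\) in between, which says that \(M(1-s) < \nu\). Hence
  \(\epsilon_1 < 1-s\). Finally
  \begin{equation*}
    M(p_k+2) = \nu\,
    \frac{(1+s+p_k)(2+s+p_k)}{(1+2s+p_k)(2+2s+p_k)} < \nu,
  \end{equation*}
  so \(p_{k+1} > p_k + 2\), that is, \(\epsilon_{k+1} < \epsilon_k\).
\end{proof}

In particular
\begin{equation}
  \label{eq:order}
  1 - s < p_1 < 2 - 2s < 2p_1 < p_2,\qquad (1-s)k < p_k < 2k,
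\end{equation}
and
\begin{equation}
  \label{eq:sign}
  -\infty < R(\lambda) < 0\quad\text{if \(\lambda > 0\) lies in none of
    the intervals } \Delta_k = [p_k, 2k-2s].
\end{equation}
The operator
\begin{equation*}
  \G f(t) = \int f(t-\tau)\,d\mu(\tau)
  - \sum_{k \geq 1}r_k\int_t^\infty e^{p_k(t-\tau)}f(\tau)\,d\tau
\end{equation*}
is convolution with a finite measure, and its symbol on the imaginary
axis is \(R\). It is therefore the inverse of \(\mathcal{K} - \nu\) on
bounded functions, and~\eqref{eq:convolution} gives
\begin{equation}
  \label{eq:fixed}
  v = \tfrac12\G[v^2].
\end{equation}

\begin{lemma}
  \label{lemma:parameter}
  \begin{enumerate}
  \item[(a)] Each \(p_k\) extends to a real analytic function of
    \(s \in (-1/2,1)\). We have \(p_1(0) > 4/3\),
    \(p_k \to 2k + 1/2\) as \(s \to -1/2\), and
    \(\epsilon_k = (1-s)/k + o(1-s)\) as \(s \to 1\).
  \item[(b)] Every compact interval in \((0,1)\) has a connected complex
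    neighborhood on which all \(p_k\) and \(r_k\) are holomorphic and,
    for some \(C,\kappa > 0\),
    \begin{equation}
      \label{eq:residues}
      |\epsilon_k| + |r_k| \leq Ck^{-\kappa},\qquad
      \sup_{\lambda \in \mathbb{R}}\sum_{k \geq 1}
      \frac{|r_k|}{1 + |p_k - \lambda|} \leq C.
    \end{equation}
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let \(H(q) = g'(q)/g(q) = \psi(1+q) + \frac{\pi}{2}\cot\frac{\pi q}{2}\),
  where \(\psi = \Gamma'/\Gamma\). On \((2k-2,2k)\) we have
  \(H' \leq \pi^2/6 - \pi^2/4 < 0\). When \(p+s\) and \(p+2s\) both lie
  in this interval, the equation \(M(p) = \nu\) reads
  \begin{equation*}
    \int_1^2H(p + \theta s)\,d\theta = -\frac{\log\nu(s)}{s}.
  \end{equation*}
  The right-hand side is analytic on \((-1/2,1)\), with value
  \(\psi(1)\) at zero. On the admissible interval of \(p\) the left-hand
  side decreases from \(\infty\) to \(-\infty\) with negative
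  derivative. This gives the analytic extension. Since
  \(H(4/3) = \psi(7/3) - \pi/(2\sqrt3) > \psi(2) - 1 = \psi(1)\), we
  get \(p_1(0) > 4/3\). As \(s \to -1/2\) the right-hand side tends to
  \(-\infty\), so \(p_k\) approaches the right endpoint \(2k - s\) of
  the admissible interval.

  Next we have
  \begin{equation*}
    M(2k - 2s - \epsilon) = \frac{G_k(\epsilon,s)}{\sin(\pi\epsilon/2)},
    \qquad
    G_k(\epsilon,s) = \frac{\Gamma(2k+1-s-\epsilon)}{\Gamma(2k+1-\epsilon)}
    \sin\frac{\pi(s+\epsilon)}{2}.
  \end{equation*}
  As \(s \to 1\) we have \(\epsilon_k \to 0\),
  \(G_k(\epsilon_k,s) \to 1/(2k)\) and \(1/\nu \sim \pi(1-s)\). This
  completes the proof of (a).

  By Stirling's formula \(G_k = \Oh(k^{-\real s})\), uniformly for
  complex \(|\epsilon| \leq 1\) and \(s\) in compact subsets of
  \(0 < \real s < 1\). For large \(k\), Rouch\'e's theorem shows that
  \(G_k - \nu\sin(\pi\epsilon/2)\) has exactly one zero in the unit
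  disc. It is holomorphic in \(s\), of size \(\Oh(k^{-\real s})\), and
  equal to \(\epsilon_k\) for real \(s\). On \(|\epsilon| = 1\) we have
  \(R + 1/\nu = \Oh(k^{-\real s})\), so the residue \(r_k\) is
  holomorphic and obeys the same bound. The finitely many remaining
  \(k\) are covered by (a) and \(M'(p_k) > 0\). The last bound
  in~\eqref{eq:residues} follows from the first by H\"older's
  inequality.
\end{proof}

\begin{lemma}
  \label{lemma:independent}
  Let \(n_j\) be non-negative integers, finitely many of them non-zero,
  and let \(N \geq 1\). If \(\sum_jn_jp_j(s) = Np_k(s)\) for all \(s\)
  in an interval, then \(n_k = N\) and \(n_j = 0\) for \(j \neq k\).
\end{lemma}
\begin{proof}
  The identity extends to \((-1/2,1)\). At the two endpoints \(p_j\)
  tends to \(2j + 1/2\) and \(2j - 2\), so \(\sum n_j = N\) and
  \(\sum jn_j = Nk\). Hence \(\sum n_j\epsilon_j = N\epsilon_k\), and
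  letting \(s \to 1\) gives \(\sum n_j/j = N/k\). The claim follows from
  the strict convexity of \(j \mapsto 1/j\).
\end{proof}

\section{Construction of the expansion}
\label{sec:construction}
We solve~\eqref{eq:fixed} in blocks whose exponents lie in prescribed
windows. Nearly resonant terms are kept in the same block, so that no
small divisor appears at this stage. Let
\begin{equation*}
  \eta = p_1/4,\qquad \ell_N = (N+1)\eta,\qquad h_N = 3N - \eta,\qquad
  W_N(t) = \max(e^{\ell_Nt},e^{h_Nt}),
\end{equation*}
and \(\|f\|_N = \sup_{\mathbb{R}}|f|/W_N\). Then
\begin{equation}
  \label{eq:windows}
  \ell_N + \eta \leq p_N \leq h_N - \eta,\qquad
  W_iW_{N-i} = e^{-\eta|t|}W_N.
\end{equation}
Let \(\mathcal{E}_N\) be the finite-dimensional space spanned by the
functions \(t^je^{\lambda t}\) with \(0 \leq j < N\) and
\(\lambda \in \Lambda \cap [\ell_N,h_N]\). For \(N \geq 2\) put
\begin{equation*}
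  J_{N,k}f(t) = \int_{t_{N,k}}^te^{p_k(t-\tau)}f(\tau)\,d\tau,\qquad
  t_{N,k} =
  \begin{cases}
    -\infty & \text{if } p_k < \ell_N + \eta/2,\\
    +\infty & \text{if } p_k > h_N - \eta/2,\\
    0 & \text{otherwise},
  \end{cases}
\end{equation*}
and \(\G_Nf = \mu * f + \sum_kr_kJ_{N,k}f\). By~\eqref{eq:fractions},
for \(\lambda \in [\ell_N+\eta,h_N-\eta] \setminus \Pi\),
\begin{equation}
  \label{eq:exponential}
  \G_Ne^{\lambda t} = R(\lambda)e^{\lambda t}
  - \sum_{k:\ t_{N,k} = 0}\frac{r_k}{\lambda - p_k}e^{p_kt}.
\end{equation}

\begin{lemma}
  \label{lemma:GN}
  If \(|f| \leq e^{-\eta|t|}W_N\), then
  \(\|\mu * f\|_N + \sum_k|r_k|\|J_{N,k}f\|_N \leq C\), where \(C\) does
  not depend on \(N\).
\end{lemma}
\begin{proof}
  The bound for \(\mu * f\) holds because \(W_N\) is increasing. We have
  \(|f| \leq \max(e^{(\ell_N+\eta)t},e^{(h_N-\eta)t}) \leq W_N\). Direct
  integration bounds \(\|J_{N,k}f\|_N\), in the three cases, by the
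  reciprocal of
  \begin{equation*}
    \ell_N + \eta - p_k,\qquad p_k - h_N + \eta,\qquad
    \min(p_k - \ell_N, h_N - p_k)
  \end{equation*}
  respectively. These numbers are at least \(\eta/2\), so the sum is
  bounded by~\eqref{eq:residues}.
\end{proof}

\begin{proposition}
  \label{prop:blocks}
  Let \(u\) be a cusped solution. If \(\rho\) is small enough, then
  \(v = \sum_{N \geq 1}v_N\) on \(t \leq 0\), where
  \(v_N \in \mathcal{E}_N\), \(\sum\|v_N\|_N \leq 1\) and
  \begin{equation}
    \label{eq:blocks}
    v_N = \theta_Ne^{p_Nt} + \frac12\sum_{i=1}^{N-1}\G_N[v_iv_{N-i}]
  \end{equation}
  with constants \(|\theta_N| \leq 1\).
\end{proposition}
\begin{proof}
  On \(t \leq 0\), equation~\eqref{eq:fixed} reads
  \begin{equation}
    \label{eq:local}
    v = \sum_k\zeta_ke^{p_kt} + \tfrac12\G_0[v^2],\qquad
    \zeta_k = -\frac{r_k}{2}\int_0^\infty e^{-p_k\tau}v(\tau)^2\,d\tau,
  \end{equation}
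  where
  \(\G_0f = \mu * f + \sum_kr_k\int_0^te^{p_k(t-\tau)}f(\tau)\,d\tau\)
  is bounded on \(L^\infty(-\infty,0)\). As \(\rho \to 0\) we have
  \(\sup_{t \leq 0}|v| \to 0\) and, by dominated convergence,
  \(\sum|\zeta_k| \to 0\).

  Consider the Banach space of sequences \(\mathbf{v} = (v_N)\) of
  continuous functions with norm \(\sum\|v_N\|_N\). Put
  \(f_N = \frac12\sum_{i=1}^{N-1}v_iv_{N-i}\) and define
  \begin{equation*}
    \Psi(\mathbf{v})_k = \Big(\zeta_k
    - r_k\sum_{N \geq 2}J_{N,k}f_N(0)\Big)e^{p_kt} + \G_kf_k,
  \end{equation*}
  where the last term is absent for \(k = 1\). By~\eqref{eq:windows} and
  Lemma~\ref{lemma:GN}, \(\Psi\) is the sum of a constant of norm at
  most \(\sum|\zeta_k|\) and a bounded quadratic map. For small \(\rho\)
  it is thus a contraction of the ball of radius \(2\sum|\zeta_k|\). Its
  fixed point satisfies~\eqref{eq:blocks} and the stated bounds.

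  We get \(v_N \in \mathcal{E}_N\) by induction. The exponents of
  \(f_N\) lie in \(\Lambda \cap [\ell_N+\eta,h_N-\eta]\). The operator
  \(J_{N,k}\) raises the degree in \(t\) by at most one, and it adds an
  exponent, namely \(p_k\), only if \(t_{N,k} = 0\). So each term of the
  convergent series \(\G_Nf_N\) belongs to \(\mathcal{E}_N\).

  On \(t \leq 0\) we have
  \(\G_Nf = \G_0f + \sum_kr_kJ_{N,k}f(0)e^{p_kt}\). Summing the
  components of \(\mathbf{v} = \Psi(\mathbf{v})\) therefore shows that
  \(\sum v_N\) solves~\eqref{eq:local} with the same numbers
  \(\zeta_k\). That equation has only one small solution in
  \(L^\infty(-\infty,0)\), so \(\sum v_N = v\).
\end{proof}

Each \(\lambda\) occurs in finitely many \(v_N\), and
\(\sum_{N > N_0}|v_N| \leq e^{\ell_{N_0}t}\) for \(t \leq 0\).
Collecting terms and returning to \(x\) gives the asymptotic
expansion~\eqref{eq:expansion} for every cusped solution. When
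\(P_\lambda\) is constant we denote it by \(a_\lambda\), and we write
\(b_k = a_{p_k}\).

\begin{lemma}
  \label{lemma:recursion}
  Let \(\lambda \in \Lambda\), and suppose that no \(p_l < \lambda\)
  belongs to \(\Lambda + \Lambda\). Then \(P_{\lambda'}\) is constant
  for \(\lambda' < \lambda\). With
  \(q_\lambda = \frac12\sum_{\lambda'+\lambda''=\lambda}
  a_{\lambda'}a_{\lambda''}\) we have
  \begin{equation*}
    P_\lambda = R(\lambda)q_\lambda\quad\text{if } \lambda \notin \Pi,
    \qquad
    P_\lambda' = r_lq_\lambda\quad\text{if } \lambda = p_l.
  \end{equation*}
\end{lemma}
\begin{proof}
  The operator \(\G_N\) maps a polynomial times \(e^{\lambda t}\) to a
  function of the same form plus constant multiples of the
  \(e^{p_kt}\). On \(e^{\lambda t}\) itself it is given
  by~\eqref{eq:exponential} if \(\lambda \notin \Pi\). If
  \(\lambda = p_l\), it gives \(r_lte^{p_lt}\) plus constant multiples
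  of the \(e^{p_kt}\). Induction over the exponents
  in~\eqref{eq:blocks} shows that no \(v_N\) contains a power of \(t\)
  at an exponent below \(\lambda\). Summing the terms with exponent
  \(\lambda\) over \(N\) gives the two formulas, which are unchanged by
  a translation of \(t\).
\end{proof}

\begin{lemma}
  \label{lemma:first}
  Every cusped solution satisfies
  \(u = \nu x^s + b_1x^{s+p_1} + \Oh(x^{s+2p_1})\) as
  \(x \downarrow 0\), with
  \begin{equation*}
    b_1 = -\frac{r_1}{2}\int_0^\infty
    \frac{(u(y) - \nu y^s)^2}{y^{1+2s+p_1}}\,dy < 0.
  \end{equation*}
\end{lemma}
\begin{proof}
  The two smallest elements of \(\Lambda\) are \(p_1\) and
  \(2p_1 < p_2\), so the first claim follows from
  Lemma~\ref{lemma:recursion}. Take \(\rho = 1\). Then
  \(v^2 \leq Ce^{2p_1t}\) on \(\mathbb{R}\). Since
  \(\sum_{k \geq 2}r_k/(p_k - 2p_1) < \infty\), all terms
  of~\eqref{eq:fixed} other than the one with \(k = 1\) add up to
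  \(\Oh(e^{2p_1t})\). Multiplying by \(e^{-p_1t}\) and letting
  \(t \to -\infty\) gives
  \(b_1 = -\frac{r_1}{2}\int_{\mathbb{R}}e^{-p_1\tau}v^2\,d\tau\). The
  integral is positive because \(u\) is bounded and \(\nu y^s\) is not.
\end{proof}

\section{Bounds for the small divisors}
\label{sec:divisors}
We call \(s\) \emph{Diophantine} if there is \(\gamma \in (0,1]\) such
that
\begin{equation}
  \label{eq:D}
  |\delta + p_k - p_l| \geq \gamma\exp(-\delta^{3/4})
  \quad\text{for all } \delta \in \Lambda \text{ and } k,l \geq 1.
\end{equation}
In that case \(\Pi\) and \(\Lambda + \Lambda\) are disjoint, so all
\(P_\lambda\) are constant.

\begin{proposition}
  \label{prop:convergence}
  If \(s\) is Diophantine and \(u\) is a cusped solution, then
  \(u(x) = \nu x^s + \sum a_\lambda x^{s+\lambda}\) for all small
  \(x > 0\), with absolute convergence.
\end{proposition}
\begin{proof}
  We show that the absolute values of the coefficients of \(v_N\) add up
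  to at most \(C^N\). This suffices, since the exponents in \(v_N\) are
  at least \(\eta N\).

  Iterating~\eqref{eq:blocks} writes \(v_N\) as a sum over planar rooted
  binary trees whose leaves carry positive integer labels with sum
  \(N\). There are at most \(8^N\) such trees. For a vertex \(z\), let
  \(|z|\) be the sum of the labels in its subtree. A leaf labeled \(k\)
  carries \(\theta_ke^{p_kt}\). An inner vertex \(z\) applies
  \(\frac12\G_{|z|}\) to the product of the functions of its children.
  Now expand by~\eqref{eq:exponential}. In each resulting term, an inner
  vertex \(z\) receives an exponent \(\lambda_z \in \Lambda + \Lambda\)
  and passes on either \(\lambda_z\) or an element of \(\Pi\). The
  exponent passed on by any vertex \(z\) is at most \(3|z|\).

  Let \(d(\lambda) = \min(1,\dist(\lambda,\Pi))\).
  By~\eqref{eq:fractions} and~\eqref{eq:residues}, the coefficients
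  in~\eqref{eq:exponential} have absolute sum at most \(C/d(\lambda)\).
  There are fewer than \(N\) inner vertices, so it is enough to prove,
  for each term, that
  \begin{equation}
    \label{eq:product}
    \sum_z\log\frac{1}{d(\lambda_z)} \leq CN.
  \end{equation}

  For \(m \geq 1\) let \(\xi_m = \frac{\gamma}{2}\exp(-(3m)^{3/4})\),
  and call an inner vertex \(m\)-small if \(d(\lambda_z) < \xi_m\). We
  claim that \(|z| - |z'| > m\) whenever \(z\) is \(m\)-small and \(z'\)
  is a proper descendant of \(z\) which is a leaf or is \(m\)-small.
  On the path from \(z'\) to \(z\), let \(z''\) be the last vertex
  before \(z\) which passes on an exponent at distance less than
  \(\xi_m\) from \(\Pi\). It exists because \(z'\) has this property.
  The vertices strictly between \(z''\) and \(z\) pass on what they
  receive. Hence \(\lambda_z\) is the exponent passed on by \(z''\) plus
  some \(\delta \in \Lambda\) coming from the side branches, and
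  \(\delta \leq 3(|z| - |z'|)\). It follows that
  \(|\delta + p_k - p_l| < 2\xi_m\) for some \(k\) and \(l\).
  By~\eqref{eq:D} we get \(\delta > 3m\), which proves the claim.

  The \(m\)-small vertices form a forest under the ancestor relation.
  Assign each leaf of the original tree to its nearest \(m\)-small
  ancestor, if there is one. By the claim, a vertex with at most one
  child in the forest is assigned labels of sum greater than \(m\), so
  there are at most \(N/m\) such vertices. In a forest the vertices with
  two or more children are no more numerous than those with none. Thus
  there are at most \(2N/m\) vertices that are \(m\)-small, and the sum
  in~\eqref{eq:product} is at most
  \begin{equation*}
    N\log\frac{1}{\xi_1}
    + \sum_{j \geq 0}\frac{2N}{2^j}\log\frac{1}{\xi_{2^{j+1}}} \leq CN.
    \qedhere
  \end{equation*}
\end{proof}

\begin{lemma}
  \label{lemma:dimension}
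  The set of \(s \in (0,1)\) which are not Diophantine has Hausdorff
  dimension zero.
\end{lemma}
\begin{proof}
  It suffices to work in \(I = [s_1,s_2] \subset (0,1)\) with
  \(p_1(s_1) > 4/3\) and \(s_2 \geq 23/24\), since such intervals
  exhaust \((0,1)\). By~\eqref{eq:location},
  \begin{equation*}
    5/4 < p_k(s_1) - p_k(s_2) < 2\quad\text{for all } k.
  \end{equation*}
  Consider the functions
  \begin{equation*}
    F = p_{j_1} + \dots + p_{j_n} - p_l\quad(n \geq 2),\qquad
    F = p_{j_1} + \dots + p_{j_n} - 2l\quad(n \geq 1).
  \end{equation*}
  All of them satisfy \(F(s_1) - F(s_2) \geq n/4\). In particular the
  set \(Z\) of all their zeros in \(I\) is countable.

  Let \(U\) be the neighborhood of \(I\) from
  Lemma~\ref{lemma:parameter}(b). For those \(F\) with
  \(\min_I|F| \leq 1\), the functions \(F/n\) are uniformly bounded on
  \(U\), and \(\max_I|F/n| \geq 1/8\). Fix a smaller connected
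  neighborhood \(U'\) of \(I\) with compact closure in \(U\). By the
  theorems of Montel and Hurwitz, the number of zeros of \(F\) in \(U'\)
  is at most some fixed \(m \geq 1\). By the same theorems, the quotient
  of \(F/n\) by the monic polynomial with these zeros is uniformly
  bounded away from zero on \(I\). Consequently, for every \(F\) and
  \(0 < \xi \leq 1\), the set \(\{s \in I : |F(s)| < \xi\}\) is covered
  by \(m\) intervals of length \(C\xi^{1/m}\).

  Say that \(\delta = p_{j_1} + \dots + p_{j_n}\) has order
  \(N = j_1 + \dots + j_n\). Then \((1-s)N \leq \delta \leq 2N\)
  by~\eqref{eq:order}. The number of such sums is the number of
  partitions of \(N\), which is at most \(\exp(3\sqrt N)\). Let \(E_N\)
  be the set of \(s \in I\) such that, for some \(\delta\) of order
  \(N\), either
  \begin{equation*}
    \dist(\delta,2\mathbb{Z}) < \exp(-N^{3/5})\qquad\text{or}\qquad
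    |\delta + p_k - p_l| < \exp(-N^{7/10})
  \end{equation*}
  for some \(k \leq \exp(N^{2/3})\) and some \(l\). Given \(\delta\) and
  \(k\), only \(\Oh(N)\) even integers and \(\Oh(N)\) values of \(l\)
  are relevant. For any \(\vartheta > 0\), the \(\vartheta\)th powers of
  the lengths of the intervals covering \(E_N\) thus add up to at most
  \begin{equation*}
    CN\exp(3\sqrt N)\left(\exp(-\vartheta N^{3/5}/m)
      + \exp(N^{2/3} - \vartheta N^{7/10}/m)\right).
  \end{equation*}
  This is summable in \(N\), so \(Z \cup \limsup E_N\) has dimension
  zero.

  Let \(s\) lie outside this set. In~\eqref{eq:D} we may assume
  \(l > k\), since otherwise the left-hand side is at least \(p_1\).
  Then
  \begin{equation}
    \label{eq:large-k}
    |\delta + p_k - p_l| \geq \dist(\delta,2\mathbb{Z}) - Ck^{-\kappa}.
  \end{equation}
  Let \(\delta\) have large order \(N\), so that \(s \notin E_N\).
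  Using~\eqref{eq:large-k} for \(k > \exp(N^{2/3})\), we get
  \(|\delta + p_k - p_l| \geq \exp(-N^{7/10}) \geq \exp(-\delta^{3/4})\)
  for all \(k\). For each of the finitely many other \(\delta\), the
  infimum over \(k\) and \(l\) is positive by~\eqref{eq:large-k} and
  \(s \notin Z\). Hence \(s\) is Diophantine.
\end{proof}

\section{Dependence on \(\alpha\)}
\label{sec:dependence}
The construction in~\cite{Dahne} uses different approximations and
weights on different intervals of \(\alpha\). We show that the resulting
waves nevertheless form a single analytic family.

\begin{lemma}
  \label{lemma:unique}
  For each \(s\) there is only one contractive solution.
\end{lemma}
\begin{proof}
  Let \(u_1,u_2\) be contractive, with weights \(w_1,w_2\) and a common
  constant \(D\). Put \(w = \sqrt{w_1w_2}\). By the Cauchy--Schwarz
  inequality,
  \begin{equation*}
    \int_0^\pi|K_s(\cdot,y)|w(y)\,dy \leq D\sqrt{u_1u_2}\,w
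    \leq D\frac{u_1 + u_2}{2}w.
  \end{equation*}
  The difference \(f = u_1 - u_2\) solves
  \(\frac12(u_1+u_2)f = \Hs f\). By Lemma~\ref{lemma:first} it is
  \(\Oh(x)\), so \(f/w\) is bounded. Hence
  \(\|f/w\|_\infty \leq D\|f/w\|_\infty\) and \(f = 0\).
\end{proof}

From now on \(u_s\) denotes this solution.

\begin{lemma}
  \label{lemma:analytic}
  Each \(s_0 \in (0,1)\) has a complex neighborhood to which
  \(s \mapsto u_s(x)\) extends holomorphically for all \(x > 0\), with
  \(|x^{-s}u_s(x) - \nu| \leq C\min(1,x^{\kappa})\) for some
  \(C,\kappa > 0\).
\end{lemma}
\begin{proof}
  Let \(w\) be a weight for \(u_{s_0}\). Let \(Y\) be the space of
  continuous complex functions on \((0,\pi]\) with finite norm
  \(\|f/w\|_\infty\). We extend functions on \((0,\pi]\) evenly and
  periodically, and write \(\chi_s\) for the extension of \(x^s\). With
  \(u = \nu\chi_s + f\), equation~\eqref{eq:main} becomes
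  \begin{equation}
    \label{eq:implicit}
    \nu f + \tfrac12x^{-s}f^2 - x^{-s}\Hs f
    + \nu x^{-s}\left(\tfrac12\nu x^{2s} - \Hs\chi_s\right) = 0
    \quad\text{on } (0,\pi].
  \end{equation}
  We check that the left-hand side is locally bounded in \(Y\) for
  \(f \in Y\) and complex \(s\) near \(s_0\).

  The function \(x^{-s}w\) is \(\Oh(x^\kappa)\), which handles the
  quadratic term. On \(|x| < 2\pi\), \(C_s(x)\) is a multiple of
  \(|x|^{s-1}\) plus a function holomorphic in \(x\) and \(s\).
  Therefore
  \begin{equation*}
    |K_s(x,y)| \leq C
    \begin{cases}
      y^{\real s - 1} + |x-y|^{\real s - 1} & \text{if } y \leq 2x,\\
      x^2y^{\real s - 3} & \text{if } y > 2x.
    \end{cases}
  \end{equation*}
  Since \(w(y) \leq Cw(x)\max(1,y/x)\) and \(\real s < 1\), the
  operators \(x^{-s}\Hs\) are uniformly bounded on \(Y\). Finally,
  by~\eqref{eq:powers}, the last bracket in~\eqref{eq:implicit} is the
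  integral~\eqref{eq:line} applied to \(y^s - \chi_s(y)\). This function
  vanishes on \((0,\pi]\), so the bracket is \(\Oh(x^2)\), and the last
  term is \(\Oh(x)\).

  All terms are holomorphic in \(s\) for fixed \(x\). Together with the
  local bounds, this shows that the operators \(x^{-s}\Hs\) and the
  left-hand side of~\eqref{eq:implicit} are holomorphic in norm. At
  \(s = s_0\) and \(f = u_{s_0} - \nu\chi_{s_0} \in Y\), the derivative
  in \(f\) is
  \(x^{-s_0}u_{s_0}(1 - u_{s_0}^{-1}\mathcal{H}_{s_0})\). It is
  invertible, because~\eqref{eq:contractive} says precisely that
  \(u^{-1}\Hs\) has norm at most \(D\) on \(Y\). The implicit function
  theorem gives a holomorphic family of solutions \(f(s) \in Y\), real
  for real \(s\), and the stated bound follows.

  For real \(s\) close to \(s_0\), the function \(x^{-s}u\) is uniformly
  close to \(x^{-s_0}u_{s_0}\) on \((0,\pi]\). So \(u\) is positive
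  there and \(u^{-1}\Hs\) still has norm less than one. Thus \(u\) is
  contractive, and \(u = u_s\) by Lemma~\ref{lemma:unique}.
\end{proof}

We now regard the elements of \(\Lambda\) as analytic functions of
\(s\). Let \(\mathcal{N}\) be the countable set of \(s \in (0,1)\) at
which two different such functions take the same value. For
\(s \notin \mathcal{N}\) the sets \(\Pi\) and \(\Lambda + \Lambda\) are
disjoint, by Lemma~\ref{lemma:independent} with \(N = 1\). Hence each
function \(\lambda\) has a well-defined coefficient \(a_\lambda(s)\) in
the expansion of \(u_s\).

\begin{proposition}
  \label{prop:meromorphic}
  Each \(a_\lambda\) extends to a meromorphic function near \((0,1)\).
  If it has a pole at \(s_0 \in (0,1)\), then there is a function
  \(\lambda' \neq \lambda\) in \(\Lambda\) with
  \(\lambda'(s_0) = \lambda(s_0)\) and \(a_{\lambda'} \not\equiv 0\).
  The function \(b_1\) has no zero in \((0,1)\).
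\end{proposition}
\begin{proof}
  Repeat the construction of Proposition~\ref{prop:blocks} for \(s\)
  near \(s_0\), with \(\eta\) and all \(t_{N,k}\) frozen at their values
  for \(s_0\). On a small complex disc around \(s_0\) we have
  \(|p_k(s) - p_k(s_0)| \leq \eta/4\) for all \(k\), by
  Lemma~\ref{lemma:parameter}(b) and Cauchy's estimates. The simple root
  \(X_0\) and the number \(m_0\) are analytic in \(s\). So the
  measure~\eqref{eq:mu} is holomorphic in \(s\), with bounded total
  variation. Thus Lemma~\ref{lemma:GN} holds uniformly on the disc, the
  denominators in its proof now being at least \(\eta/4\), and still
  \(\|e^{p_kt}\|_k \leq 1\). By Lemma~\ref{lemma:analytic} the
  \(\zeta_k\) are holomorphic, and one choice of \(\rho\) makes
  \(\sum|\zeta_k|\) and \(\sup_{t \leq 0}|v|\) uniformly small. The
  iterates \(\Psi^n(0)\) therefore converge uniformly, and each
  \(v_N(t)\) is holomorphic in \(s\). For real \(s\) the rest of the
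  proof of Proposition~\ref{prop:blocks} is unchanged.

  Choose \(N_0\) with \(\ell_{N_0} > \lambda(s_0)\), and let
  \(S = \sum_{N \leq N_0}v_N\). For real \(s \notin \mathcal{N}\) near
  \(s_0\),
  \begin{equation*}
    S(t) = \sum_{\lambda' \in L}\tilde a_{\lambda'}(s)e^{\lambda'(s)t},
  \end{equation*}
  where \(L\) is a fixed finite set of functions. Here
  \(\tilde a_{\lambda'} = \rho^{\lambda'}a_{\lambda'}\) whenever
  \(\lambda'(s_0) \leq \lambda(s_0)\). With the shift
  \(Tf(t) = f(t+1)\) we get
  \begin{equation*}
    \tilde a_\lambda\prod_{\lambda' \neq \lambda}
    (e^{\lambda} - e^{\lambda'})
    = \Big(\prod_{\lambda' \neq \lambda}(T - e^{\lambda'})S\Big)(0),
  \end{equation*}
  where the products need only run over those \(\lambda' \in L\) with
  \(\tilde a_{\lambda'} \not\equiv 0\). The right-hand side is
  holomorphic, which proves the first two assertions. By
  Lemma~\ref{lemma:first} and Fatou's lemma, \(|b_1|\) is locally
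  bounded away from zero.
\end{proof}

\section{Analysis of the resonances}
\label{sec:resonances}
Our aim is to show that the poles of the coefficients are dense. By
Lemma~\ref{lemma:independent}, the function \(Np_k\) splits in
\(\Lambda\) only into multiples of \(p_k\). So
Lemma~\ref{lemma:recursion} gives
\begin{equation}
  \label{eq:pure}
  a_{Np_k} = c_{N,k}b_k^N,\qquad c_{1,k} = 1,\qquad
  c_{N,k} = \frac12R(Np_k)\sum_{i=1}^{N-1}c_{i,k}c_{N-i,k}
  \quad(N \geq 2),
\end{equation}
as identities between meromorphic functions of \(s\).

\begin{lemma}
  \label{lemma:pole}
  Let \(N \geq 2\). Suppose that, at \(s = s_0\), we have
  \(Np_k \in \Pi\) and no \(ip_k\) with \(2 \leq i < N\) lies in
  \(\bigcup_j\Delta_j\). Then \(c_{N,k}\) has a pole at \(s_0\).
\end{lemma}
\begin{proof}
  By~\eqref{eq:sign} and induction, \(c_{i,k}(s_0)\) is finite and
  \((-1)^{i-1}c_{i,k}(s_0) > 0\) for \(i < N\). All terms of the sum
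  defining \(c_{N,k}\) are thus non-zero and of the same sign, while
  \(R(Np_k)\) has a pole.
\end{proof}

\begin{lemma}
  \label{lemma:modes}
  Infinitely many of the functions \(b_k\) are not identically zero.
\end{lemma}
\begin{proof}
  Suppose that \(b_k \equiv 0\) for \(k > d\). By
  Lemma~\ref{lemma:recursion} and induction, \(a_\lambda \equiv 0\)
  unless \(\lambda\) is a sum of \(p_1,\dots,p_d\). Fix a prime
  \(l > d\), and write \(\theta = 2/p_1\). By
  Lemma~\ref{lemma:parameter}(a), as \(s \to 1\) we have
  \(\theta \to \infty\) and, for fixed \(j\),
  \begin{equation*}
    \frac{p_j}{p_1} = (j-1)\theta + 2 - \frac1j + o(1),\qquad
    \frac{2j - 2s}{p_1} = (j-1)\theta + 2 + o(1).
  \end{equation*}
  For each large integer \(Q\) choose \(s_Q\), tending to \(1\), at
  which \(p_l = Np_1\) with \(N = 1 + (l-1)Q\). At these points
  \(\theta = Q - 1/l + o(1)\), and so
  \begin{equation}
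    \label{eq:phases}
    \frac{p_j}{p_1} = (j-1)Q + 2 - \frac{j-1}{l} - \frac1j + o(1),\qquad
    \frac{2j - 2s}{p_1} = (j-1)Q + 2 - \frac{j-1}{l} + o(1).
  \end{equation}
  For \(2 \leq j < l\) we have \(0 < (j-1)/l < (j-1)/l + 1/j < 1\).
  Hence, for large \(Q\), the interval \(\Delta_j\) contains no multiple
  of \(p_1\). By~\eqref{eq:order}, \(\Delta_1\) contains only \(p_1\)
  itself. Lemma~\ref{lemma:pole} applies, and since \(b_1\) has no
  zeros, \(a_{Np_1}\) has a pole at \(s_Q\).

  By Proposition~\ref{prop:meromorphic} there is another function
  \(\sum_{j \leq d}n_jp_j\) which equals \(Np_1 = p_l\) at \(s_Q\). Some
  \(n_j\) with \(j \geq 2\) is non-zero. As \(p_j > 2(j-1)\) and
  \(p_l < 2l\), the integer \(m = \sum n_j(j-1)\) satisfies
  \(1 \leq m \leq l-1\). In particular \(n_2,\dots,n_d\) are bounded
  independently of \(Q\). The number
  \(\sum_{j \geq 2}n_jp_j/p_1 = N - n_1\) is an integer,
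  so~\eqref{eq:phases} gives
  \begin{equation*}
    \dist\Big(\frac{m}{l} + \sum_{j=2}^d\frac{n_j}{j},\ \mathbb{Z}\Big)
    = o(1).
  \end{equation*}
  But \(l\) is a prime dividing neither \(m\) nor \(d!\), so this
  distance is at least \(1/(l\,d!)\). This is a contradiction.
\end{proof}

\begin{proposition}
  \label{prop:dense}
  Every open interval \(J \subset (0,1)\) contains a pole of some
  \(a_\lambda\).
\end{proposition}
\begin{proof}
  We may assume that \(\overline J \subset (0,1)\). Take a rational
  number \(q/Q \in J\) in lowest terms. By Lemma~\ref{lemma:modes}
  and~\eqref{eq:residues} we can fix \(k\) such that
  \(b_k \not\equiv 0\), such that \(\epsilon_k < 2/Q\) on \(J\), and
  such that
  \begin{equation*}
    \omega(s) = p_k(s) - \frac{2A}{Q} = \frac{2q}{Q} - 2s - \epsilon_k(s),
    \qquad A = kQ - q,
  \end{equation*}
  changes sign in \(J\). Note that \(A\) and \(Q\) are coprime. Since
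  \(\omega\) is analytic, it has a zero \(s_* \in J\) which is an
  endpoint of an open interval \(J_* \subset J\) on which
  \(\omega > 0\).

  For \(m \geq 1\) let
  \begin{equation*}
    F_m = (1 + mQ)p_k - p_{k+mA} = mQ\omega - \epsilon_k + \epsilon_{k+mA}.
  \end{equation*}
  We have \(F_m(s_*) < 0\) by~\eqref{eq:location}, while
  \(F_m(s) \to \infty\) as \(m \to \infty\) for each \(s \in J_*\). Let
  \(d_m\) be the distance from \(s_*\) to the nearest zero of \(F_m\) in
  \(J_*\), with \(d_m = \infty\) if there is none. Then \(d_m > 0\) and
  \(d_m \to 0\). So there are infinitely many \(n\) for which \(d_n\) is
  finite and smaller than all earlier \(d_m\). At the corresponding zero
  \(s_n\) we have
  \begin{equation*}
    F_n = 0,\qquad F_m < 0\quad(1 \leq m < n),\qquad
    0 < nQ\omega < \epsilon_k.
  \end{equation*}

  We verify the hypothesis of Lemma~\ref{lemma:pole} at \(s_n\), with
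  \(N = 1 + nQ\). First, \(Np_k = p_{k+nA}\). Let \(2 \leq i < N\). Then
  \begin{equation*}
    ip_k + 2s = 2k + \frac{2(i-1)A}{Q} - e_i,\qquad
    e_i = \epsilon_k - (i-1)\omega \in (0,\epsilon_k).
  \end{equation*}
  If \(i = 1 + mQ\), then \(ip_k\) lies to the right of
  \(\Delta_{k+mA-1}\) because \(e_i < 2\), and to the left of
  \(\Delta_{k+mA}\) because \(F_m < 0\). Otherwise \(Q\) does not divide
  \((i-1)A\), and modulo \(2\) the number \(ip_k + 2s\) lies in
  \begin{equation*}
    (2/Q - \epsilon_k,\ 2 - 2/Q) \subset (0,\ 2 - \epsilon_k).
  \end{equation*}
  Then \(ip_k \notin \Delta_j\) for \(j \geq k\) because
  \(\epsilon_j \leq \epsilon_k\), and for \(j < k\) because
  \(ip_k > p_k\).

  Hence \(c_{N,k}\) has a pole at \(s_n\). The points \(s_n \neq s_*\)
  tend to \(s_*\), and \(b_k\) is meromorphic near \((0,1)\) and not
  identically zero. So \(b_k(s_n) \neq 0\) for large \(n\), and
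  by~\eqref{eq:pure} the coefficient \(a_{Np_k}\) has a pole at
  \(s_n \in J\).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Lemmas~\ref{lemma:input} and~\ref{lemma:unique} we have
  \(\varphi = c - u_s\). The expansion~\eqref{eq:expansion} follows from
  Proposition~\ref{prop:blocks}. Part (i) is Lemma~\ref{lemma:first}
  together with~\eqref{eq:order}, where \(\beta = -b_1\). Part (iii)
  follows from Proposition~\ref{prop:convergence} and
  Lemma~\ref{lemma:dimension}.

  For (ii), logarithms can occur only when \(s\) belongs to the
  countable set \(\mathcal{N}\). By Lemma~\ref{lemma:parameter}(a), the
  ratio \(p_2/p_1\) is less than \(3\) for small \(s\) and tends to
  infinity as \(s \to 1\). For each integer \(n \geq 3\) there is thus a
  value of \(s\) with \(p_2 = np_1\). For this \(s\) the elements of
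  \(\Lambda\) below \(p_2\) are \(p_1,\dots,(n-1)p_1\), and all but the
  first lie in \((2-2s,p_2)\). Starting from \(b_1 < 0\),
  Lemma~\ref{lemma:recursion} and~\eqref{eq:sign} give \(a_{ip_1} < 0\)
  for \(i < n\). Therefore \(P_{p_2}' = r_2q_{p_2} > 0\), and the term
  \(|x|^{s+p_2}\log|x|\) is present.

  For (iv), let \(O_m\) be the set of \(s \in (0,1)\) at which some
  \(a_\lambda\) is finite and satisfies
  \(|a_\lambda(s)| > m^{\lambda(s)}\). This set is open. It contains a
  punctured neighborhood of every pole, so it is dense by
  Proposition~\ref{prop:dense}. By Baire's theorem,
  \(\bigcap_{m \geq 1}O_m \setminus \mathcal{N}\) is a dense
  \(G_\delta\) set. For \(s\) in this set all \(P_\lambda\) are constant
  and \(\sup_\lambda|a_\lambda|^{1/\lambda} = \infty\). Only finitely
  many \(\lambda\) lie below any given bound, so the upper limit is
  infinite as well. The terms \(a_\lambda|x|^{s+\lambda}\) are then
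  unbounded for every \(x \neq 0\).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} C.~J. Amick and L.~E. Fraenkel,
  \emph{On the behavior near the crest of waves of extreme form},
  Trans. Amer. Math. Soc. 299 (1987), 273--298.

\bibitem{AFT} C.~J. Amick, L.~E. Fraenkel and J.~F. Toland,
  \emph{On the Stokes conjecture for the wave of extreme form},
  Acta Math. 148 (1982), 193--214.

\bibitem{Brjuno} A.~D. Brjuno,
  \emph{Analytical form of differential equations},
  Trans. Moscow Math. Soc. 25 (1971), 131--288.

\bibitem{Cremer} H.~Cremer, \emph{Zum Zentrumproblem},
  Math. Ann. 98 (1928), 151--163.

\bibitem{Dahne} J.~Dahne,
  \emph{Highest cusped waves for the fractional KdV equations},
  J. Differential Equations 401 (2024), 550--670. Section and statement
  numbers refer to arXiv:2308.16579.

\bibitem{EMV} M.~Ehrnstr\"om, O.~I.~H. M\ae hlen and K.~Varholm,
  \emph{On the precise cusped behaviour of extreme solutions to
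    Whitham-type equations},
  Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 42 (2025), 125--162.

\bibitem{EW} M.~Ehrnstr\"om and E.~Wahl\'en,
  \emph{On Whitham's conjecture of a highest cusped wave for a nonlocal
    dispersive equation},
  Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 36 (2019), 1603--1637.

\bibitem{EGV} A.~Enciso, J.~G\'omez-Serrano and B.~Vergara,
  \emph{Convexity of Whitham's highest cusped wave}, arXiv:1810.10935.

\bibitem{Grant} M.~A. Grant,
  \emph{The singularity at the crest of a finite amplitude progressive
    Stokes wave}, J. Fluid Mech. 59 (1973), 257--262.

\bibitem{HX} F.~Hildrum and J.~Xue,
  \emph{Periodic H\"older waves in a class of negative-order dispersive
    equations}, J. Differential Equations 343 (2023), 752--789.

\bibitem{Lien} R.~\O. Lien,
  \emph{Higher-order estimates of highest waves of the Whitham
    equation}, arXiv:2609.24447.

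\bibitem{McLeod} J.~B. McLeod,
  \emph{The asymptotic behavior near the crest of waves of extreme
    form}, Trans. Amer. Math. Soc. 299 (1987), 299--302.

\bibitem{Siegel} C.~L. Siegel, \emph{Iteration of analytic functions},
  Ann. of Math. 43 (1942), 607--612.

\end{thebibliography}

\end{document}
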